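# A short proof of the rigidity theorem for the wallpaper groups *pm*, *cm* and *pg*

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esson, Kastis and Schulze characterised generic forced-symmetric rigidity of plane frameworks for the wallpaper groups *pm*, *cm* and *pg* on a fixed lattice. Their proof is a Henneberg-type induction with a long case analysis. We give a short proof using only linear algebra and calculus. It needs no graph operations, no matroid theorems and no earlier rigidity theorem. The central argument applies to every group of plane isometries. As a by-product it settles the groups *pmg* and *pgg* and, combined with a theorem of Jordán, Kaszanitzky and Tanigawa, the groups *p3m1* and *p31m*.

## 1. Introduction

### 1.1 The theorem

Let $\Gamma$ be a group of isometries of $\mathbb R^2$, and write $\bar\gamma$ for the linear part of $\gamma\in\Gamma$. Let $J$ be the anticlockwise rotation by $\pi/2$.

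A *$\Gamma$-gain graph* is a finite directed multigraph $(V,E)$ with a *gain* $\gamma_e\in\Gamma$ on each edge, where loops have non-identity gains. The gain of a walk is the product of the gains of its edges, inverted on edges traversed backwards.

For $F\subseteq E$, let $V(F)$ be the set of vertices incident with $F$. If $F$ is nonempty and connected, the gains of the closed walks in $F$ at a base vertex $o$ form the *gain group* $\Gamma_F$. Changing $o$ conjugates this group. We call $F$ *balanced* if $\Gamma_F$ is trivial, and *purely periodic* if $\Gamma_F$ consists of translations.

For positions $p\in(\mathbb R^2)^V$, velocities $u\in(\mathbb R^2)^V$ and an edge $e$ from $i$ to $j$, put
$$
d_e(p)=p_i-\gamma_ep_j,\qquad \delta_eu=u_i-\bar\gamma_eu_j .
$$
Thus $d_e(p)$ is the vector along the bar $e$, and
$$
d_e(p+u)=d_e(p)+\delta_eu. \tag{1}
$$
The *orbit rigidity matrix* $R(p)$ of [SW, EKS] is given by
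$$
(R(p)u)_e=d_e(p)\cdot\delta_eu=(p_i-\gamma_ep_j)\cdot u_i+(p_j-\gamma_e^{-1}p_i)\cdot u_j .
$$
Its kernel is the space of symmetric infinitesimal motions of the $\Gamma$-symmetric framework determined by $p$.

Take $p$ at which $R(p)$ has maximum rank. The gain graph is *independent* if the rows of $R(p)$ are independent. It is *minimally rigid* if, in addition, every motion in the kernel is trivial, that is, induced by a vector field $x\mapsto aJx+b$.

For $\Gamma=pm=\mathbb Z^2\rtimes\mathcal C_s$, and also for $cm$ and $pg$, the linear parts are the identity and one reflection $s$. A trivial motion is then symmetric exactly when $a=0$ and $sb=b$, and these motions form a line. So for these groups, minimally rigid means independent with $|E|=2|V|-1$.

**Theorem 1** (Esson, Kastis and Schulze [EKS]). *Let $\Gamma$ be $pm$, $cm$ or $pg$. A $\Gamma$-gain graph is minimally rigid if and only if $|E|=2|V|-1$ and every nonempty connected $F\subseteq E$ satisfies:*

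- *(a) $|F|\le 2|V(F)|-1$;*
- *(b) $|F|\le 2|V(F)|-2$ if $F$ is purely periodic;*
- *(c) $|F|\le 2|V(F)|-3$ if $F$ is balanced.*

In [EKS] the counts are imposed on all subgraphs with at least one edge. That form is equivalent, by summing over connected components.

### 1.2 Previous work

Theorem 1 contains three earlier characterisations of independence:

- for the trivial group, by Pollaczek-Geiringer [PG] and Laman [L];
- for a fixed lattice of translations, by Ross [R];
- for a single reflection, by Malestein and Theran [MT] and by Jordán, Kaszanitzky and Tanigawa [JKT].

When $\Gamma$ preserves orientation, there are proofs that avoid Henneberg induction by using Dilworth truncation [LY, T, ADT] or tropical geometry [B]. Bernstein [B] covers all such groups. These arguments exploit the fact that the linear parts commute with $J$, which fails for reflections. Malestein and Theran handle a single reflection by constructing "special pairs" of direction networks, with the help of graph decompositions.

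To my knowledge, the only previous proof of Theorem 1 is that of [EKS]. It shows that three Henneberg-type operations preserve minimal rigidity. It then shows that one of them can always be reversed, by analysing the unions and intersections of three kinds of blocking subgraph. This takes more than twenty-five lemmas and propositions.

### 1.3 What is new

We replace that entire induction by one statement about minimal dependent sets. For $F\subseteq E$, let $r(F)$ be the rank of the linear map $\delta_F\colon u\mapsto(\delta_eu)_{e\in F}$.

**Theorem 2.** *Let $\Gamma$ be any group of plane isometries, and let $C$ be a minimal dependent edge set in a $\Gamma$-gain graph. If $|C|\le r(C)$, then*

1. *$|C|=r(C)$;*
2. *$\Gamma_C$ fixes a point of the plane;*
3. *$|C|$ is even.*

Such a set $C$ is connected, because rows from different components occupy disjoint columns. So $\Gamma_C$ is defined.

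Section 2 deduces Theorem 1 from Theorem 2, and Section 3 proves Theorem 2. These two sections are the complete proof and rely on no cited result. Section 4 is a supplement on the four groups left open in [EKS].

## 2. Theorem 2 implies Theorem 1

Write $R_F(p)$ for the rows of $R(p)$ indexed by $F$. Since $R_F(p)$ factors through $\delta_F$,
$$
\operatorname{rank}R_F(p)=r(F)-\dim\delta_F(\ker R_F(p)). \tag{2}
$$

Let $F$ be nonempty and connected, with base vertex $o$. For $i\in V(F)$, let $g_i$ be the gain of a walk in $F$ from $o$ to $i$. The solutions of $\delta_Fu=0$ on $V(F)$ are given by $u_i=\bar g_i^{-1}u_o$, where $u_o$ is any vector fixed by the linear parts of $\Gamma_F$. Hence
$$
r(F)=2|V(F)|-\dim\{x\in\mathbb R^2:\bar\gamma x=x\text{ for all }\gamma\in\Gamma_F\}. \tag{3}
$$
For the groups of Theorem 1, this equals $2|V(F)|-2$ if $F$ is purely periodic and $2|V(F)|-1$ otherwise. So (a) and (b) together say exactly that $|F|\le r(F)$.

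It remains to show that independence is equivalent to (a)–(c).

**Necessity.** Suppose that $R(p)$ has independent rows. Then every $d_e(p)$ is nonzero, and (2) gives $|F|\le r(F)$.

If $F$ is balanced, then $g_j=g_i\gamma_e$ for each edge $e\in F$ from $i$ to $j$. Put $u_i=\bar g_i^{-1}Jg_ip_i$ on $V(F)$. Then
$$
\delta_eu=\bar g_i^{-1}J\bar g_i\,d_e(p)=\pm Jd_e(p)\qquad(e\in F). \tag{4}
$$
So $u\in\ker R_F(p)$ and $\delta_Fu\ne0$. Now (2) gives $|F|\le r(F)-1$, which is (c).

**Sufficiency.** Suppose that (a)–(c) hold and that $C$ is a minimal dependent set. Then $|C|\le r(C)$, so by Theorem 2 the number $|C|=r(C)$ is even. Hence $C$ is purely periodic and $|C|=2|V(C)|-2$. By Theorem 2 again, the translation group $\Gamma_C$ fixes a point, so it is trivial. Thus $C$ is balanced and violates (c). ∎

## 3. Proof of Theorem 2

The matrix $R(p)$ measures how the bars stretch. We compare it with the *parallel redrawing matrix* $S(p)$ (see [W]), which measures how they turn:
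$$
(S(p)u)_e=Jd_e(p)\cdot\delta_eu .
$$
Formula (2) also holds for $S$, for the same reason.

Fix $p$ such that all $d_e(p)$ are nonzero and all the matrices $R_F(p)$ and $S_F(p)$, for $F\subseteq E$, have their maximum possible ranks. This excludes only the zeros of finitely many nonzero polynomials. We omit $p$ from the notation and write $d_F=(d_e)_{e\in F}$.

Let $M$ be $R$ or $S$. A *dependency* of $M_F$ is a vector $\omega\in\mathbb R^F$ with $\omega^{\mathsf T}M_F=0$. An *$M$-circuit* is a minimal set of edges whose rows in $M$ are dependent. The dependencies of a circuit are the multiples of one vector, which has no zero entry.

If $u\in\ker R_F$, then $\delta_eu=\theta_eJd_e$ for some scalars $\theta_e$, $e\in F$. If $u\in\ker S_F$, then $\delta_eu=\theta_ed_e$ for some scalars $\theta_e$. In either case we call the $\theta_e$ the *rates* of $u$.

**Lemma 3.** *Let $M$ be $R$ or $S$. If $\omega$ is a dependency of $M_F$ and $u\in\ker M_F$ has rates $\theta_e$, then $(\theta_e\omega_e)_{e\in F}$ is a dependency of $S_F$.*

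*Proof.* Let $w\in(\mathbb R^2)^V$. By (1), $M_F(p+tw)=A+tB$, where $A=M_F$ and $B$ does not depend on $t$.

We claim that $Bu\in\operatorname{im}A$. Suppose not, and let $Av_1,\dots,Av_k$ be a basis of $\operatorname{im}A$. For small $t\neq0$, the vectors
$$
(A+tB)v_1,\ \dots,\ (A+tB)v_k,\qquad (A+tB)(u/t)=Bu
$$
are then independent. This contradicts the maximality of the rank at $p$, and proves the claim.

Hence $\omega^{\mathsf T}Bu=0$. But
$$
(Bu)_e=
\begin{cases}
\delta_ew\cdot\theta_eJd_e=\theta_e(Sw)_e&\text{if }M=R,\\[2pt]
J\delta_ew\cdot\theta_ed_e=-\theta_e(Sw)_e&\text{if }M=S.
\end{cases}
$$
So $\sum_{e\in F}\theta_e\omega_e(Sw)_e=0$ for every $w$. ∎

Now let $C$ be an $R$-circuit with $|C|\le r(C)$.

### Step 1: $C$ is also an $S$-circuit, and parts 1 and 2 hold

We have $\operatorname{rank}R_C=|C|-1<r(C)$. By (2), some $u\in\ker R_C$ has $\delta_Cu\ne0$. Multiply a nowhere-zero dependency of $R_C$ by the rates of $u$. By Lemma 3 the result is a nonzero dependency of $S_C$, so its support contains an $S$-circuit $D$. The rates of $u$ are nonzero on $D$, so $\delta_Du\ne0$. Hence (2) gives
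$$
\operatorname{rank}R_D\le r(D)-1 .
$$

Next, let $\lambda$ be a nowhere-zero dependency of $S_D$, and let $v\in\ker S_D$ have rates $\mu_e$. By Lemma 3, $(\mu_e\lambda_e)$ is a dependency of $S_D$, and hence a multiple of $\lambda$. So all the $\mu_e$ are equal. This shows that $\delta_D(\ker S_D)\subseteq\mathbb R\,d_D$. Using (2) for $S$, we obtain
$$
\operatorname{rank}R_D\ \le\ r(D)-1\ \le\ \operatorname{rank}S_D\ =\ |D|-1. \tag{5}
$$

Thus the rows of $R_D$ are dependent, and so $D=C$. The left side of (5) is therefore $|C|-1$, and equality holds throughout. The first equality gives $|C|=r(C)$. The second gives $\delta_C(\ker S_C)=\mathbb R\,d_C$, so
$$
d_C=\delta_Cv\quad\text{for some }v. \tag{6}
$$
By (1), the configuration $q=p-v$ satisfies $q_i=\gamma_eq_j$ for every edge $e\in C$ from $i$ to $j$. Following closed walks at the base vertex $o$, we see that $\Gamma_C$ fixes $q_o$.

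### Step 2: $|C|$ is even

Put $m=|C|$. By Step 1, the space $L=\operatorname{im}\delta_C\subseteq(\mathbb R^2)^C$ has dimension $m$. For a vector of angles $\varphi\in\mathbb R^C$, define
$$
T_\varphi\colon L\to\mathbb R^C,\qquad (T_\varphi z)_e=(\cos\varphi_e,\sin\varphi_e)\cdot z_e .
$$
Fix bases, let $\mathbf 1$ be the all-ones vector, and set
$$
f(\varphi)=\det T_\varphi,\qquad g(\varphi)=f\bigl(\varphi+\tfrac\pi2\mathbf 1\bigr).
$$
These are real trigonometric polynomials. We show that $f$ is nonzero and that $g$ is a constant multiple of $f$.

*The function $f$ is not identically zero.* Fix $e\in C$. The rows of $S_{C-e}$ are independent, so the $m-1$ functionals $z\mapsto Jd_h\cdot z_h$, for $h\in C-e$, are independent on $L$. By (6), $d_C$ lies in $L$, so it spans their common kernel. The functional $z\mapsto d_e\cdot z_e$ is nonzero at $d_C$. These $m$ functionals are therefore independent. Up to scaling, they are the rows of some $T_\varphi$.

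*Both $f$ and $g$ vanish at the bar directions of nearby configurations.* For $q$ near $p$, let $\alpha_e(q)$ be a smooth choice of the polar angle of $d_e(q)$. Up to scaling of rows,
$$
R_C(q)=T_{\alpha(q)}\,\delta_C,\qquad S_C(q)=T_{\alpha(q)+\frac\pi2\mathbf 1}\,\delta_C .
$$
Both matrices have rank at most $m-1$, since this is their rank at $p$. As $\delta_C$ maps onto $L$,
$$
f(\alpha(q))=g(\alpha(q))=0\qquad\text{for all $q$ near $p$}. \tag{7}
$$

*The functions $f$ and $g$ are proportional.* Fix $e\in C$, write $\partial_e=\partial/\partial\varphi_e$, and consider the Wronskian
$$
W_e=f\,\partial_eg-g\,\partial_ef .
$$
A determinant is linear in each row, so $\partial_e^2f=-f$ and $\partial_e^2g=-g$. Hence $\partial_eW_e=0$, and $W_e$ depends only on the angles $\varphi_h$ with $h\ne e$.

By (7), $W_e$ vanishes on the image of the map $q\mapsto(\alpha_h(q))_{h\in C-e}$. The derivative of $\alpha_h$ at $p$ is
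$$
u\longmapsto \frac{Jd_h\cdot\delta_hu}{|d_h|^2}=\frac{(Su)_h}{|d_h|^2}.
$$
The rows of $S_{C-e}$ are independent, so the map is a submersion at $p$. Its image therefore contains a nonempty open subset of $\mathbb R^{C-e}$. Since $W_e$ is analytic, it vanishes identically. (If $m=1$, then $W_e$ is a constant, which is zero by (7).)

This holds for every $e$. So on a ball where $f\ne0$, all partial derivatives of $g/f$ vanish. By analyticity, $g=cf$ everywhere for some real number $c$.

*Conclusion.* Adding $\pi$ to every angle negates all $m$ rows of $T_\varphi$. Applying $g=cf$ twice gives
$$
(-1)^mf(\varphi)=f(\varphi+\pi\mathbf 1)=c^2f(\varphi).
$$
Thus $(-1)^m=c^2\ge0$, and $m$ is even. This proves Theorem 2, and with it Theorem 1. ∎

**Sources of the ideas.** The claim $Bu\in\operatorname{im}A$ in Lemma 3 is a standard fact about spaces of matrices of bounded rank, going back to Flanders [F]. For $R$, it is an infinitesimal form of Connelly's observation that the stresses of a generic framework are shared by equivalent frameworks [C]. The comparison of a set of directions with its quarter turn appears in the special pairs of [MT]. I have not found Step 1 or the parity argument of Step 2 in the literature.

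## 4. A by-product: other wallpaper groups

Nothing in this section is needed for Theorem 1. For a group $H$ of plane isometries, put
$$
\kappa(H)=\begin{cases}
3&\text{if $H$ is trivial,}\\
2&\text{if $H$ is a nontrivial group of translations,}\\
1&\text{if $H$ is a nontrivial group of rotations about one point,}\\
1&\text{if the linear parts of $H$ are the identity and one reflection,}\\
0&\text{otherwise.}
\end{cases}
$$
Consider the condition
$$
|F|\le2|V(F)|-\kappa(\Gamma_F)\qquad\text{for every nonempty connected }F\subseteq E. \tag{8}
$$
By (3), it says that $|F|\le r(F)$, with strict inequality when $\Gamma_F$ is a possibly trivial group of rotations about one point.

For $p3m1$ and $p31m$ only, we use the following result.

**Theorem** (Jordán, Kaszanitzky and Tanigawa [JKT]). *Let $H$ be a dihedral group of plane isometries of order $2k$, with $k\ge3$ odd. An $H$-gain graph is independent if and only if it satisfies (8).*

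In that setting $\kappa$ is $3$ on the trivial subgroup, $1$ on the other cyclic subgroups and $0$ on the rest.

**Corollary 4.** *Let $\Gamma$ be $pmg$, $pgg$, $p3m1$ or $p31m$. A $\Gamma$-gain graph is minimally rigid if and only if $|E|=2|V|$ and (8) holds.*

*Proof.* These groups contain nontrivial translations and rotations, so no nonzero trivial motion is symmetric. It therefore suffices to show that independence is equivalent to (8).

Suppose that the graph is independent. Then $|F|\le r(F)$ by (2). If $\Gamma_F$ consists of rotations about a point $x$, put $u_i=\bar g_i^{-1}J(g_ip_i-x)$, with $g_i$ as in Section 2. Linear rotations commute with $J$, so $u_i$ does not depend on the walk defining $g_i$. For any one edge we may therefore take $g_j=g_i\gamma_e$, and (4) holds as before. Hence $|F|<r(F)$.

Conversely, suppose that (8) holds and that $C$ is a minimal dependent set. By Theorem 2, $|C|=r(C)$ is even and $\Gamma_C$ fixes a point. By (8), $\Gamma_C$ does not consist of rotations. It is not generated by one reflection either, since then $r(C)$ would be odd by (3). So $\Gamma_C$ is a finite dihedral group of order at least $4$.

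The groups $pmg$ and $pgg$ have no such subgroup, because they have no crossing mirror lines. This finishes the proof for them.

In $p3m1$ and $p31m$, every such subgroup has order $6$. Choose the $g_i$ using walks in $C$, and substitute
$$
\gamma_e\mapsto g_i\gamma_eg_j^{-1}\in\Gamma_C,\qquad p_i\mapsto g_ip_i,\qquad u_i\mapsto\bar g_iu_i .
$$
This multiplies both $d_e(p)$ and $\delta_eu$ by the orthogonal matrix $\bar g_i$, so it preserves dependence. It conjugates gain groups, so it preserves (8). We obtain a dependent $\Gamma_C$-gain graph satisfying (8), contrary to the theorem of [JKT]. ∎

These are the four groups for which [EKS, Section 6.1] leaves the sufficiency of the counts open. As noted there, Bottema's mechanism shows that the counts are not sufficient for $pmm$, $cmm$, $p4m$, $p4g$ and $p6m$. We do not give a characterisation for those five groups.
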